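\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\oo}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\ee}{\epsilon}
\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Rea}{\operatorname{Re}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{claim}[prop]{Claim}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\title{\bf A convexity formula for the energy functionals $E_k$ and its applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a tangent line inequality for the Chen-Tian functionals $E_k$ along geodesics, in an arbitrary K\"ahler class on a Fano manifold. It follows that a critical metric with $k$-positive Ricci form is a minimizer and is unique up to automorphisms, and that its existence makes $E_k$ proper if there are no holomorphic vector fields. On surfaces we prove the converse for $E_1$.
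\end{abstract}

\section{Introduction}

Chen and Tian \cite{CT} attached functionals $E_0,\dots,E_n$ to every K\"ahler class on a compact manifold of dimension $n$. The functional $E_0$ is Mabuchi's $K$-energy, whose critical points have constant scalar curvature. For $k\geq1$ the critical points of $E_k$ solve an equation of order six in the K\"ahler potential, which involves the elementary symmetric functions of the Ricci curvature.

The relation between $E_0$ and its critical points is now understood in all K\"ahler classes. Extending the theorem of Bando-Mabuchi \cite{BM}, Berman-Berndtsson \cite{BB} showed that $E_0$ is convex along geodesics, and that its critical points are minimizers and are unique up to automorphisms. Berman-Darvas-Lu \cite{BDL}, building on Darvas-Rubinstein \cite{DR}, proved that existence implies properness. The converse is due to Chen-Cheng \cite{CC}.

For the other functionals on a Fano manifold, the known results concern mainly the class $2\pi c_1(M)$. Answering a question of Chen \cite{Ch2}, Song-Weinkove \cite{SW} proved that a K\"ahler-Einstein metric minimizes $E_1$ in this class, and minimizes $E_k$ among metrics with nonnegative Ricci curvature. They also characterized its existence by the properness of $E_1$. Tosatti \cite{To} showed that critical metrics with nonnegative Ricci curvature are Einstein. Pali \cite{Pa}, H. Li \cite{Li} and Rubinstein \cite{Ru} expressed $E_k-(k+1)E_0$ through the Ricci potential, which reduces the lower bound of $E_k$ to that of $E_0$. In a general class there is no Ricci potential, and no reason for $E_k$ and $E_0$ to have the same critical points. The critical equations are then instances of the $Z$-critical equations, which Dervan \cite{De} has solved by perturbation in the large volume limit. The purpose of this paper is to study $E_k$ in all K\"ahler classes, without any smallness assumption.\\

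Let $M$ be a compact K\"ahler manifold of dimension $n$ with $c_1(M)>0$, and let $\oo$ be a K\"ahler form in an \emph{arbitrary} class. Set
$$\cP=\{\vp\in C^\infty(M,\mathbb R)\;|\;\oo_\vp=\oo+\ddb\vp>0\},\qquad V=\int_M\oo^n,\qquad dm_\vp=\frac{\oo_\vp^n}{V}.$$
Traces, norms and $\Delta=\tr\ddb$ refer to $\oo_\vp$, and $R=\tr Ric_\vp$. For a real $(1,1)$-form $\alpha$ put $\Sigma_j(\alpha)=\alpha^j\wedge\oo_\vp^{n-j}/\oo_\vp^n$ and $\Sigma_{n+1}=0$. The average $b_k$ of $\Sigma_{k+1}(Ric_\vp)$ depends only on the class. The functional $E_k$ is determined by $E_k(0)=0$ and
\begin{equation}\label{Ek}
dE_k|_\vp(f)=\int_M f\Big((k+1)\Delta\Sigma_k(Ric_\vp)-(n-k)\big(\Sigma_{k+1}(Ric_\vp)-b_k\big)\Big)dm_\vp .
\end{equation}
We also use the functional $\cE$ with $\cE(0)=0$ and $d\cE|_\vp(f)=\int f\,dm_\vp$, and Aubin's functional $J(\vp)=\int\vp\,dm_0-\cE(\vp)$.

A form $\alpha$ is \emph{$k$-positive} if $\Sigma_1(\alpha),\dots,\Sigma_k(\alpha)>0$. We call $\vp$ \emph{$k$-admissible} if $Ric_\vp$ is $k$-positive. Thus $1$-admissible means $R>0$, and a metric with $Ric_\vp>0$ is $k$-admissible for all $k$. Define
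$$\cP_1=\cP,\qquad \cP_k=\{\vp\in\cP\;|\;\Sigma_j(Ric_\vp)\geq0\ \text{for } 1\leq j\leq k\}\quad(k\geq2).$$
Our main result is the following inequality.

\begin{theo}\label{theo1}
Let $1\leq k\leq n$, let $\vp_0$ be $k$-admissible, and put $s=\min_M\Sigma_k(Ric_{\vp_0})$. Let $\vp_1\in\cP_k$, and let $\dot\vp_0$ be the initial velocity of the weak geodesic $(\vp_t)_{0\leq t\leq1}$ from $\vp_0$ to $\vp_1$. Then
$$E_k(\vp_1)-E_k(\vp_0)-dE_k|_{\vp_0}(\dot\vp_0)\;\geq\;(k+1)s\Big(E_0(\vp_1)-E_0(\vp_0)-dE_0|_{\vp_0}(\dot\vp_0)\Big)\;\geq\;0 .$$
\end{theo}

\begin{rem}
The second inequality is from \cite{BB}. If $\oo_{\vp_0}\in2\pi c_1(M)$ is K\"ahler-Einstein, the first one is the comparison between $E_k$ and $(k+1)E_0$ in \cite{Pa,Li,Ru}. Nothing is assumed at intermediate times, where a weak geodesic is too rough for $E_k$ to be defined. In the proof we carry the function $\Sigma_k(Ric_{\vp_0})$ along the geodesic, and replace the Ricci form at time $t$ by the solution of a complex Hessian equation.
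\end{rem}

Theorem \ref{theo1} gives the analogues for $E_k$ of the results of \cite{BB} and \cite{BDL}.

\begin{theo}\label{theo2}
Let $1\leq k\leq n$, and let $\vp_0$ be a $k$-admissible critical point of $E_k$.
\begin{enumerate}
\item $E_k(\vp)\geq E_k(\vp_0)$ for all $\vp\in\cP_k$.
\item Every $k$-admissible critical metric in $[\oo]$ is the pullback of $\oo_{\vp_0}$ by an element of ${\rm Aut}_0(M)$.
\item If $M$ has no nonzero holomorphic vector fields, there are $\delta,C>0$ such that $E_k\geq\delta J-C$ on $\cP_k$.
\end{enumerate}
\end{theo}

\begin{rem}
For $k=1$ the bounds hold on all of $\cP$, and the proofs of Theorems \ref{theo1} and \ref{theo2} do not use $c_1(M)>0$. For larger $k$ some restriction is needed, since $E_n$ is unbounded below on $\cP$ when $n\geq2$ and $[\oo]=2\pi c_1(M)$ \cite{Ru}. A critical metric with $Ric\geq0$ is $k$-admissible, by the minimum principle for $\Sigma_k$ as in \cite{To}.

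The hypothesis of Theorem \ref{theo2} holds in every K\"ahler class of a flag manifold, where one takes the invariant metric. By Lemma \ref{lin} and the implicit function theorem, it also holds in all classes near $2\pi c_1(M)$ if $M$ is K\"ahler-Einstein without holomorphic vector fields.
\end{rem}

Finally we consider existence. On a surface, $E_1$ is the only functional between $E_0$ and $E_n$, and we extend the criterion of Song-Weinkove to the whole K\"ahler cone.

\begin{theo}\label{theo3}
Let $n=2$. The class $[\oo]$ contains a critical metric of $E_1$ with positive scalar curvature if and only if $E_1$ has a minimizing sequence in $\cP$ on which $J$ is bounded. If $M$ has no nonzero holomorphic vector fields, this happens if and only if $E_1$ is proper, that is, $E_1\to\infty$ as $J\to\infty$.
\end{theo}

\begin{rem}
We do not prove existence for $n\geq3$; the estimate in Claim \ref{claim3} uses $n=2$. We also say nothing about critical points which are not $k$-admissible.
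\end{rem}

\section{A formula for $E_k$ along geodesics}

This section contains the proof of Theorem \ref{theo1}. The statements do not depend on the reference metric, so by Yau's theorem \cite{Ya} we may assume $\chi=Ric_\oo>0$. Put $F=\log(\oo_\vp^n/\oo^n)$, so that $Ric_\vp=\chi-\ddb F$.

We first treat the Ricci form as an independent variable. For $\vp\in\cP$ and $P\in C^\infty(M,\mathbb R)$ write $\alpha=\chi+\ddb P$. There is a functional $\cA(\vp,P)$ with $\cA(0,0)=0$ and
\begin{equation}\label{dA}
\frac{d\cA}{dt}=-\int_M\Big((k+1)\dot P\,\Sigma_k(\alpha)+(n-k)\dot\vp\,\big(\Sigma_{k+1}(\alpha)-b_k\big)\Big)dm_\vp .
\end{equation}
Indeed, $V((n-k)b_k\cE-\cA)$ is the energy pairing of $k+1$ copies of $(\chi,P)$ with $n-k$ copies of $(\oo,\vp)$; see \cite{SW,BJ}. Comparison with (\ref{Ek}) gives $E_k(\vp)=\cA(\vp,-F)$. Let $w=P+F$, so that $\alpha=Ric_\vp+\ddb w$. Integrating (\ref{dA}) along the segment from $P$ to $-F$, and then by parts, we find
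\begin{equation}\label{split}
E_k(\vp)=\cA(\vp,P)+(k+1)\int_M w\,\Sigma_k(\alpha)\,dm_\vp+D_k(\vp,w),
\end{equation}
where
$$D_k(\vp,w)=\frac1V\int_M\sqrt{-1}\,\partial w\wedge\bar\partial w\wedge\sum_{j=0}^{k-1}(k-j)\,Ric_\vp^{\,j}\wedge\alpha^{k-1-j}\wedge\oo_\vp^{n-k}.$$
In the class $2\pi c_1(M)$, the choice $\alpha=\oo_\vp$ gives the formula of \cite{Li,Ru}. By G{\aa}rding's inequality, $D_k\geq0$ if $\alpha$ is $k$-positive and $\vp\in\cP_k$.

Consider a smooth path $(\vp_t,P_t)$, $0\leq t\leq1$. Write $t=\zeta+\bar\zeta$ with $\zeta\in\mathbb C/\sqrt{-1}\mathbb Z$. On the product of $M$ with this annulus set $\Omega=\oo+\ddb\vp$ and $X=\chi+\ddb P$. Let $e_1,\dots,e_n$ be a unitary frame for $\oo_\vp$ in which $\alpha$ is diagonal, with eigenvalues $a_1,\dots,a_n$. Put
$$e_0=\partial_\zeta-\sum_i\dot\vp_{\bar i}\,e_i,\qquad c=\ddot\vp-|\partial\dot\vp|^2 .$$
In this frame $\Omega_{0\bar0}=c$ and $\Omega_{0\bar i}=0$. Let $T_i$ be the $(k-1)$-th elementary symmetric function of the $a_j$ with $j\neq i$, divided by $\binom nk$; for $k=0$ put $T_i=0$. If $k\geq1$ and $\alpha$ is $k$-positive, then $T_i>0$.

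\begin{lem}\label{second}
For $0\leq k\leq n$ we have
$$\frac{d^2\cA}{dt^2}=\int_M\Big((k+1)\Big(\sum_iT_i|X_{0\bar i}|^2-\Sigma_k(\alpha)X_{0\bar0}\Big)-(n-k)\,c\,\big(\Sigma_{k+1}(\alpha)-b_k\big)\Big)dm_\vp .$$
If $P=-F$, then with $\cD f=(f_{\bar i\bar j})$,
\begin{equation}\label{comp}
X_{0\bar0}=-|\cD\dot\vp|^2-\Delta c,\qquad X_{0\bar j}=-\sum_i\dot\vp_{\bar j\bar i i}.
\end{equation}
\end{lem}

\begin{proof}
The curvature formula for the energy pairing says that $V\ddb\cA$ is the integral over $M$ of $-X^{k+1}\wedge\Omega^{n-k}+\frac{n-k}{n+1}b_k\Omega^{n+1}$. Expansion in the frame $e_0,\dots,e_n$ gives the first statement. If $P=-F$, then
\begin{gather*}
-X_{0\bar0}=\ddot F-2\Rea\sum\dot F_i\dot\vp_{\bar i}-\sum R_{i\bar j}\dot\vp_{\bar i}\dot\vp_j,\\
-X_{0\bar j}=\dot F_{\bar j}+\sum R_{i\bar j}\dot\vp_{\bar i}.
\end{gather*}
Here $\dot F=\Delta\dot\vp$ and $\ddot F=\Delta(c+|\partial\dot\vp|^2)-|\partial\bar\partial\dot\vp|^2$. The Bochner formula and the Ricci identity give (\ref{comp}).
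\end{proof}

From now on in this section $\vp_t$ is the \emph{$\ee$-geodesic} from $\vp_0$ to $\vp_1$, that is, the solution of
$$c\,\oo_\vp^n=\ee\,\oo^n,\qquad 0<\ee\leq1 .$$
By Chen's theorem \cite{Ch} it exists, is smooth, and satisfies
\begin{equation}\label{chen}
|\vp|+|\dot\vp|\leq C,\qquad\oo_\vp\leq C\oo .
\end{equation}
As $\ee\to0$ it converges in $C^1(M\times[0,1])$ to the weak geodesic. The constants $C$ in this section are independent of $\ee$, and are uniform when the endpoints vary in a $C^\infty$-compact set.

The form $\Omega$ is now K\"ahler. Put $\Lambda=c\tr_\Omega$ and $Lv=\Lambda(\ddb v)$. Thus $\Lambda X=X_{0\bar0}+c\tr\alpha$, the operator $L$ is elliptic, and $Lt=0$. We write $\iint v=\int_0^1\!\int_Mv\,dm_\vp\,dt$, so that $\iint c=\ee$. For functions on $M\times[0,1]$, Stokes' theorem gives
\begin{gather}
\frac{d^2}{dt^2}\int_Mv\,dm_\vp=\int_MLv\,dm_\vp,\label{mass}\\
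\iint(v'Lv-vLv')=\Big[\Rea\int_M\big(v'e_0(v)-v\,e_0(v')\big)dm_\vp\Big]_{t=0}^{t=1}.\label{green}
\end{gather}
Let $\Theta=LF-\Lambda\chi$. From (\ref{comp}) and $c=\ee e^{-F}$ we get
\begin{equation}\label{theta}
\Theta=|\cD\dot\vp|^2+\Delta c-cR=|\cD\dot\vp|^2+c|\partial F|^2-c\tr\chi .
\end{equation}
The last term need not be small. We remove it by the truncation used for the $K$-energy in \cite{BB,CLP}.

\begin{lem}\label{trunc}
If $\Xi\geq0$ is smooth and $L\Xi=0$, then $\iint\Xi\,\Theta\geq-C\ee\max\Xi$.
\end{lem}

\begin{proof}
Choose $\lambda>0$ with $\lambda\oo\geq\chi$. Let $G=-\lambda\vp-C_0$, where $C_0$ is so large that $G<F-2$ at $t=0$ and $t=1$. Then
$$LG=\lambda\Lambda\oo-\lambda(n+1)c\geq\Lambda\chi-Cc .$$
Where $F\geq G-1$, the bounds (\ref{chen}) give $\oo_\vp\geq C^{-1}\oo$. There (\ref{theta}) gives $LF\geq\Lambda\chi-Cc$ as well.

Let $\tilde F$ be a regularized maximum of $F$ and $G$, equal to $\max(F,G)$ where $|F-G|\geq1$. Then $L\tilde F\geq\Lambda\chi-Cc$ everywhere, and $\tilde F=F$ near the boundary. By (\ref{green}),
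$$\iint\Xi\,\Theta=\iint\Xi\,(L\tilde F-\Lambda\chi)\geq-C\ee\max\Xi .\qedhere$$
\end{proof}

For a functional $E$ evaluated along the path, put
$$B[E]=E(1)-E(0)-E'(0)=\int_0^1(1-t)E''(t)\,dt .$$
Lemma \ref{second} with $k=0$ and $P=-F$, together with Lemma \ref{trunc}, shows that
\begin{equation}\label{B0}
B[E_0]=\iint(1-t)(\Theta+nb_0c)\geq-C\ee .
\end{equation}

\begin{prop}\label{main}
Let $k\geq1$, let $\vp_0$ be $k$-admissible and let $\vp_1\in\cP$. Let $s$ and $s'$ be the minimum and maximum of $\Sigma_k(Ric_{\vp_0})$. For each $\ee$ there is $w_1\in C^\infty(M,\mathbb R)$ such that $\alpha_1=Ric_{\vp_1}+\ddb w_1$ is $k$-positive with respect to $\oo_{\vp_1}$, satisfies $s\leq\Sigma_k(\alpha_1)\leq s'$, and
$$B[E_k]\geq(k+1)s\,B[E_0]+D_k(\vp_1,w_1)-C\ee .$$
\end{prop}

\begin{proof}
Solve the Dirichlet problem
$$L\Xi=0,\qquad\Xi|_{t=0}=\Sigma_k(Ric_{\vp_0}),\qquad\Xi|_{t=1}=0 .$$
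By uniqueness $\Xi$ does not depend on ${\rm Im}\,\zeta$. Since $L(1-t)=0$, the maximum principle shows that the smooth function $S=\Xi/(1-t)$ satisfies $s\leq S\leq s'$. By (\ref{mass}), $\int_M\Xi\,dm_\vp$ is affine in $t$. Hence $\int_MS\,dm_\vp$ is constant, and equals the cohomological constant $\int_M\Sigma_k(\chi)\,dm_\vp$.

Because $\chi>0$, for each $t$ the complex Hessian equation
$$\Sigma_k(\chi+\ddb P_t)=S_t\quad\text{with respect to }\oo_{\vp_t}$$
has a smooth $k$-positive solution, unique up to a constant \cite{DK,Sz}. (For $k=1$ it is a Laplace equation.) Normalize it by requiring that $w=P+F$ has mean zero. It depends smoothly on $t$ by the implicit function theorem, and $w=0$ at $t=0$ by uniqueness.

In Lemma \ref{second} we have $T_i>0$ and $-X_{0\bar0}\geq-\Lambda X$. Maclaurin's inequality gives $\Sigma_{k+1}(\alpha)\leq S^{(k+1)/k}\leq C$. Since $\Lambda X=Lw-\Theta$, we obtain
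\begin{equation}\label{BA}
B[\cA]\geq-(k+1)\iint\Xi\,Lw+(k+1)\iint\Xi\,\Theta-C\ee .
\end{equation}
At $t=0$ we have $w=0$ and $e_0(w)=\dot w$. At $t=1$ we have $\Xi=0$ and $e_0(\Xi)=-S$. So (\ref{green}) reads
$$\iint\Xi\,Lw=\int_{t=1}wS\,dm_\vp-\int_{t=0}\dot wS\,dm_\vp=B\Big[\int_MwS\,dm_\vp\Big].$$
The term $D_k$ in (\ref{split}) vanishes to second order at $t=0$. Therefore (\ref{split}) and (\ref{BA}) give
$$B[E_k]\geq D_k(\vp_1,w_1)+(k+1)\iint\Xi\,\Theta-C\ee .$$
Finally apply Lemma \ref{trunc} to $\Xi-s(1-t)\geq0$. With the identity in (\ref{B0}), this gives $\iint\Xi\,\Theta\geq sB[E_0]-C\ee$.
\end{proof}

\noindent{\it Proof of Theorem \ref{theo1}.} If $\vp_1\in\cP_k$, then $D_k(\vp_1,w_1)\geq0$. Let $\ee\to0$ in Proposition \ref{main} and in (\ref{B0}). \hfill$\square$

\section{Applications of the formula}

Write $dE_k|_\vp(f)=\int f\,\mathcal G(\vp)\,dm_0$, and let $\cL$ be the linearization of $\mathcal G$ at $\vp$. It is symmetric on $L^2(dm_0)$.

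\begin{lem}\label{lin}
At a $k$-admissible critical point, $\cL$ is elliptic and nonnegative. Its kernel is $\mathfrak h=\{f\in C^\infty(M,\mathbb R)\;|\;\cD f=0\}$.
\end{lem}

\begin{proof}
By (\ref{Ek}), the principal part of $\cL$ is $-(k+1)e^F\Delta\big(\sum_iT_i\nabla_i\nabla_{\bar i}\big)\Delta$, which is elliptic. At a critical point the Hessian can be computed along the path $\vp+tf+\frac{t^2}2|\partial f|^2$, for which $c=0$ at $t=0$. Lemma \ref{second} gives
\begin{equation}\label{hess}
\frac{d^2E_k}{dt^2}\Big|_{t=0}=(k+1)\int_M\Big(\Sigma_k(Ric_\vp)|\cD f|^2+\sum_jT_j\Big|\sum_if_{\bar j\bar ii}\Big|^2\Big)dm_\vp ,
\end{equation}
and the lemma follows.
\end{proof}

We shall use these facts about the metric $d_1$ on the space of potentials of finite energy \cite{Da,DR}. The distance between two smooth potentials is $\int|\dot\vp_0|\,dm_{\vp_0}$, where $\vp_t$ is the weak geodesic joining them. The functional $\cE$ is $d_1$-continuous, and is affine along weak geodesics. On $\{\cE=0\}$ we have $C^{-1}J-C\leq d_1(0,\cdot)\leq CJ+C$. A $d_1$-bounded sequence with $E_0$ bounded above has a $d_1$-convergent subsequence \cite{BBEGZ}.

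\subsection{On the lower bound of $E_k$ and uniqueness}

\noindent{\it Proof of Theorem \ref{theo2}, parts 1 and 2.} Part 1 is immediate from Theorem \ref{theo1}. For part 2 we follow the perturbation argument of \cite{BB}.

Let $\vp$ be a $k$-admissible critical point. The Hamiltonian vector fields of the elements of $\mathfrak h$ generate a compact group $K$ of holomorphic isometries. The orbit of $\oo_\vp$ under $K^{\mathbb C}$ consists of $k$-admissible critical metrics, and is the union of the smooth geodesics from $\vp$ with velocity in $\mathfrak h$. On each of these with nonconstant velocity, $J$ is convex and tends to infinity. So $J$ attains a minimum on the orbit, and we replace $\vp$ by a minimum point. Then $dJ|_\vp(f)=\int f(1-e^F)\,dm_0$ vanishes on the corresponding $\mathfrak h$. By Lemma \ref{lin} there is a smooth $v$ with $\cL v=e^F-1$. The gradient of $E_k+\tau J$ at $\vp+\tau v$ is then $O(\tau^2)$ in $C^0$.

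Do this for two $k$-admissible critical points, obtaining $(\vp_0,v_0)$ and $(\vp_1,v_1)$. For small $\tau>0$, let $\psi_t$ be the $\ee$-geodesic from $\vp_0+\tau v_0$ to $\vp_1+\tau v_1$. Both endpoints are $k$-admissible. Applying Proposition \ref{main} and (\ref{B0}) in both directions and adding, we get $E_k'(1)-E_k'(0)\geq-C\ee$. Since $|\dot\psi|\leq C$, it follows that
$$\tau\big(J'(1)-J'(0)\big)\leq C\tau^2+C\ee .$$
On the other hand, (\ref{chen}) gives $J''=\int\ddot\psi\,dm_0-\ee\geq C^{-1}\int|\partial\dot\psi|_\oo^2\,dm_0-\ee$. Hence
$$\int_M|\partial(\psi_1-\psi_0)|^2_\oo\,dm_0\leq C\tau+C\ee/\tau .$$
Letting $\ee\to0$ and then $\tau\to0$, we see that $\vp_1-\vp_0$ is constant. \hfill$\square$

\subsection{On the properness of $E_k$}

\noindent{\it Proof of Theorem \ref{theo2}, part 3.} Take the critical metric as the reference metric, so that $\vp_0=0$ and $E_k\geq0$ on $\cP_k$. If the statement fails, there are $\phi_j\in\cP_k$ with
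$$\cE(\phi_j)=0,\qquad l_j=d_1(0,\phi_j)\to\infty,\qquad E_k(\phi_j)=o(l_j).$$
Let $u^j_t$, $0\leq t\leq l_j$, be the weak geodesic from $0$ to $\phi_j$. Theorem \ref{theo1} gives $E_0(\phi_j)\leq Cl_j$. By the convexity of $E_0$ \cite{BB}, $E_0(u^j_1)\leq C$. So a subsequence of $u^j_1$ converges in $d_1$, hence in $L^1$, to a potential $u$ with $\cE(u)=0$ and $d_1(0,u)=1$.

Let $g\geq0$ be smooth with $\int g\,dm_0=1$. Since $\mathfrak h=\mathbb R$, we can solve $\cL v=1-g$. For small $\tau>0$, the potential $\tau v$ is $k$-admissible and $\mathcal G(\tau v)=\tau(1-g)+O(\tau^2)$. Let $u^{j,\tau}_t$, $0\leq t\leq l_j$, be the weak geodesic from $\tau v$ to $\phi_j$, and let $f_j$ be its initial velocity. Below, $o(1)$ refers to $j\to\infty$ with $\tau$ fixed. We have
$$\int_M|f_j|\,dm_{\tau v}=1+o(1),\qquad\int_Mf_j\,dm_{\tau v}=o(1),$$
and therefore $|\int f_j\,dm_0|\leq C\tau+o(1)$. Theorem \ref{theo1} at the point $\tau v$ gives $\int f_j\,\mathcal G(\tau v)\,dm_0\leq o(1)$. Thus
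$$\int_Mf_j\,g\,dm_0\geq-C\tau-o(1).$$
Weak geodesics are convex in $t$ and obey the comparison principle, so $f_j\leq u_1^{j,\tau}-\tau v\leq u^j_1+C\tau$. Letting $j\to\infty$ and then $\tau\to0$, we get $\int ug\,dm_0\geq0$. As $g$ is arbitrary, $u\geq0$. But then $d_1(0,u)=\cE(u)=0$, a contradiction. \hfill$\square$

\subsection{On the existence of critical metrics}

\noindent{\it Proof of Theorem \ref{theo3}.} By Theorem \ref{theo2}, it suffices to construct a critical metric with $R>0$ from a minimizing sequence $\phi_j$ with bounded $J$. We again take $\chi=Ric_\oo>0$. Since $n=2$, the gradient of $E_1$ is $\Delta R-\Sigma_2(Ric_\vp)+b_1$, and $b_1>0$.

Choose $\tau_0>0$ so large that the function
$$g=R+\tau_0^{-1}\big(\Sigma_2(Ric)-\Delta R-b_1\big),\quad\text{computed for the metric }\oo,$$
is positive. Define
$$N(\vp)=E_0(\vp)+\int_M\vp g\,dm_0-2b_0\,\cE(\vp).$$
This functional is invariant under adding constants. Its critical points solve the equation $R\,\oo_\vp^2=g\,\oo^2$ studied by Sha \cite{Sha}. Normalize $\sup\vp=0$. By the Chen-Tian formula for $E_0$,
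\begin{equation}\label{N}
N(\vp)=\int_MF\,dm_\vp-\frac1V\int_M\vp\,\chi\wedge(\oo+\oo_\vp)+\int_M\vp g\,dm_0\geq\int_MF\,dm_\vp-C .
\end{equation}
The critical points of $E_1+\tau N$ are the solutions of
\begin{equation}\label{path}
\Delta R=\Sigma_2(Ric_\vp)-b_1+\tau\big(R-ge^{-F}\big),
\end{equation}
and $\vp=0$ is a solution for $\tau=\tau_0$.

Consider a solution with $R>0$ and $0\leq\tau\leq\tau_0$. At a minimum of $R$ we have $R^2/4+\tau_0R\geq b_1$, so $R\geq C^{-1}$. Along the path used in (\ref{hess}), the second derivative of $N$ is $\int|\cD f|^2dm_\vp+\int|\partial f|^2g\,dm_0$. Hence for $\tau>0$ the linearization of (\ref{path}) is invertible modulo constants. So there is a maximal interval $(\tau_*,\tau_0]$, with $\tau_*\geq0$, on which (\ref{path}) has a smooth family of solutions $\vp^\tau$ with $R>0$. It suffices to bound $\vp^\tau$ in $C^\infty$ as $\tau\to\tau_*$. Indeed, we then get a solution with $R>0$ at $\tau_*$, and maximality forces $\tau_*=0$. From now on the constants $C$ do not depend on the parameter $\tau$.

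\begin{claim}\label{claim1}
$|N(\vp^\tau)|\leq C$. Moreover, for $\tau_*<\tau<\tau'\leq\tau_0$ there is a smooth function $w$ such that, for the metric $\oo_{\vp^\tau}$,
$$R+\Delta w\leq\max_MR(\oo_{\vp^{\tau'}}),\qquad\int_M|\partial w|^2\,dm_{\vp^\tau}\leq C(\tau'-\tau).$$
\end{claim}

\begin{proof}
Along an $\ee$-geodesic, $B[N]\geq-C'\ee$ by (\ref{B0}) and $\ddot\vp\geq0$. Here $C'$ depends on the endpoints. With Proposition \ref{main}, this gives for every $\phi\in\cP$
\begin{equation}\label{min}
(E_1+\tau N)(\phi)-(E_1+\tau N)(\vp^\tau)\geq D_1(\phi,w_1)-C'\ee .
\end{equation}
In particular $\vp^\tau$ minimizes $E_1+\tau N$ on $\cP$.

Theorem \ref{theo1} with $\vp_0=0$ gives $0\leq2sE_0(\phi_j)+C\leq E_1(\phi_j)+2C$. So $\inf E_1$ is finite and $N(\phi_j)\leq C$. From
$$\tau N(\vp^\tau)\leq E_1(\phi_j)-\inf E_1+\tau N(\phi_j)$$
and (\ref{N}), we get $|N(\vp^\tau)|\leq C$.

Now use (\ref{min}) with $\tau'$ in place of $\tau$, and with $\phi=\vp^\tau$. Since $\vp^\tau$ minimizes $E_1+\tau N$, the left side is at most $(\tau'-\tau)(N(\vp^\tau)-N(\vp^{\tau'}))$. Take $w=w_1$ for a sufficiently small $\ee$.
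\end{proof}

Write $\vp=\vp^\tau$ and $m=m_\vp$, with $\sup\vp=0$. For a large constant $\lambda\geq1$ set
\begin{gather*}
\theta=\chi+\lambda\oo,\qquad u=F-\lambda\vp,\qquad A=\tr\theta,\qquad Y=R+2\lambda,\\
Q=Y+A+\tfrac12|\partial u|^2,\qquad Z=e^{u/2}Q .
\end{gather*}
Then $\Delta u=A-Y$. By (\ref{N}), Claim \ref{claim1} and Tian's bound $\int e^{-a\vp}dm_0\leq C$, valid for some $a>0$, we have
\begin{equation}\label{uL1}
\int_M|u|\,dm\leq C .
\end{equation}

\begin{claim}\label{claim2}
If $\lambda$ is large enough, then $\Delta Z\geq-CZ$.
\end{claim}

\begin{proof}
The bisectional curvature of $\theta$ is at most $C_1/\lambda$, with $C_1$ independent of $\lambda$. The form $\rho=Ric_\vp+\lambda\oo_\vp$ equals $\theta-\ddb u$, and
$$\tfrac12(Y^2-|\rho|^2)=\Sigma_2(Ric_\vp)+\lambda R+\lambda^2 .$$
Also $e^{-F}\leq A^2/(4\lambda^2)$. So Lemma \ref{bochner} and (\ref{path}) give
$$e^{-u/2}\Delta Z\geq\Big(\frac12-\frac{C_1}\lambda-\frac{\tau_0\max g}{4\lambda^2}\Big)A^2-b_1-\lambda^2-\lambda Q .$$
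The coefficient of $A^2$ is positive for large $\lambda$, and $Q\geq1$.
\end{proof}

We fix such a $\lambda$, for which also $\lambda\oo\geq\chi+\oo$.

\begin{claim}\label{claim3}
$\max Z$ stays bounded as $\tau\to\tau_*$.
\end{claim}

\begin{proof}
Let $T=\log\max Z$, which we may assume to be large. Then $F\leq u\leq2T$, and $\vp\geq-CT$ by Lemma \ref{barrier}. At a minimum point of $F+\lambda\vp$,
$$0\leq\tr\chi-R+2\lambda-\lambda\tr\oo\leq2\lambda-\tr\oo ,$$
so $F\geq-C$ at that point. It follows that
\begin{equation}\label{Flow}
F\geq\lambda\min\vp-C .
\end{equation}
Thus the oscillation of $u$ is at most $CT$. The integrals of $A$ and $Y$ are cohomological constants, and $\int|\partial u|^2dm=\int(u-\min u)(Y-A)\,dm$. Therefore $\int Q\,dm\leq CT$.

We compare two estimates for $\delta(y)=m(\{u\geq y\})+T^{-4}$.

\emph{The lower bound.} Let $E=\{Z\geq e^T/2\}$ and $\delta=m(E)+T^{-4}$. Suppose $\delta\leq1/16$, and let $h$ be given by Lemma \ref{barrier}. The function $e^{-T}Z-h/4$ attains its maximum in $E$. At that point Claim \ref{claim2} gives $T^{-1}\delta^{-1/2}\leq C$. So $\delta\geq C^{-1}T^{-2}$, and this is also true if $\delta>1/16$. At each point of $E$, either $u\geq3T/4$ or $Q\geq e^{5T/8}/2$. Since $\int Q\,dm\leq CT$, we conclude that for large $T$
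\begin{equation}\label{lower}
T^2\delta(3T/4)\geq C^{-1}.
\end{equation}

\emph{The upper bound.} Fix $\tau'>\tau$. Put $R'=\max R(\oo_{\vp^{\tau'}})+2\lambda$, and take $w$ from Claim \ref{claim1}. Let $y\geq T/2$ and $f=\max(u-y,0)$. By (\ref{uL1}), $\delta(y)\leq C/T$. Since $-\Delta u\leq R'-\Delta w$, multiplying by $f$ and integrating by parts gives
$$\int_M|\partial f|^2dm\leq2R'\int_Mf\,dm+\int_M|\partial w|^2dm\leq2R'\delta(y)^{1/2}\|f\|_2+C(\tau'-\tau).$$
The function $h$ of Lemma \ref{barrier} for the set $\{u\geq y\}$ gives
$$\int_M|\partial f|^2dm\geq\int_Mf^2\,\frac{-\Delta h}h\,dm\geq\frac{\|f\|_2^2}{CT\delta(y)^{1/2}}.$$
Combining these inequalities and using $\delta(y)\leq C/T$, we obtain
\begin{gather*}
\|f\|_2^2\leq C\big(R'T\delta(y)\big)^2+C(\tau'-\tau)T\delta(y)^{1/2}\leq C\eta\,T\delta(y)^{1/2},\\
\text{where}\quad\eta=\tau'-\tau+R'^2T^{-1/2}.
\end{gather*}
For $0<r\leq T/4$, take $y=T/2+r/2$. Then
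$$r^2\,m(\{u\geq T/2+r\})\leq C\eta\,T\delta(T/2+r/2)^{1/2}.$$
So the number $q=\sup_{0<r\leq T/4}r^4T^{-2}\delta(T/2+r)$ satisfies $q\leq C\eta q^{1/2}+T^{-2}$. Hence
\begin{equation}\label{upper}
T^2\delta(3T/4)\leq256\,q\leq C(\eta^2+T^{-2}).
\end{equation}

The constants in (\ref{lower}) and (\ref{upper}) do not depend on $\tau$ or $\tau'$. Fix $\tau'$ sufficiently close to $\tau_*$. The two inequalities then bound $T$ in terms of $R'$, for all $\tau\in(\tau_*,\tau')$.
\end{proof}

By Claim \ref{claim3}, $F$ is bounded above. Then $\vp$ is bounded by Lemma \ref{barrier}, and $F$ is bounded below by (\ref{Flow}). So $Q\leq C$. This means that $\oo_\vp$ is uniformly equivalent to $\oo$, and that $R$ and $|\partial F|$ are bounded. By \cite{Wa}, $\vp$ is bounded in $C^{2,\beta}$ for some $\beta>0$. The equation $\Delta F=\tr\chi-R$ bounds $F$ in $W^{2,p}$ for all $p<\infty$. So $Ric_\vp$ is bounded in $L^p$, and (\ref{path}) bounds $R$ in $W^{2,p}$. Schauder estimates, applied in turn to the equations for $F$, $\vp$ and $R$, bound all higher derivatives. The theorem is proved. \hfill$\square$

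\appendix
\section{Two elementary lemmas}

The first lemma combines the Bochner formula with the Chern-Lu formula. The weight $e^{u/2}$ is familiar from the gradient estimate of Chen-Cheng \cite{CC}. What we need is that, with the coefficients below, the gradient terms form complete squares.

\begin{lem}\label{bochner}
Let $\theta$ be a K\"ahler form with bisectional curvature at most $\kappa\geq0$. Suppose that $\rho=Ric_\vp+\lambda\oo_\vp$ equals $\theta-\ddb u$. Put $A=\tr\theta$, $Y=\tr\rho$, $p=|\partial u|^2$ and $Q=Y+A+p/2$. Then
$$e^{-u/2}\Delta(e^{u/2}Q)\geq\Delta Y-\tfrac12(Y^2-|\rho|^2)+(\tfrac12-\kappa)A^2-\lambda(A+p/2).$$
\end{lem}

\begin{proof}
Work in a unitary frame $e_i$ of $\oo_\vp$, and sum over repeated indices. Write $U=\ddb u$ and $U(u)=u_{i\bar j}u_{\bar i}u_j$, and similarly $\theta(u)$. Let $\Gamma_{ij}=\nabla^\theta_{e_i}e_j-\nabla_{e_i}e_j$. This is a symmetric tensor with values in $T^{1,0}M$, and $A_i=\theta(\Gamma_{ij},\bar e_j)$. Since $\Delta u=A-Y$, the Chern-Lu and Bochner formulas give
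\begin{align*}
\Delta A&\geq|\Gamma|_\theta^2+\langle\rho,\theta\rangle-\lambda A-\kappa A^2,\\
\Delta p&=|u_{ij}|^2+|U|^2+2\Rea u_{\bar i}(A_i-Y_i)+\theta(u)-U(u)-\lambda p .
\end{align*}
Moreover $e^{-u/2}\Delta(e^{u/2}Q)=\Delta Q+\Rea u_{\bar i}Q_i+\frac12Q(A-Y+p/2)$, and
\begin{align*}
\Rea u_{\bar i}Q_i&=\Rea u_{\bar i}(Y_i+A_i)+\tfrac12\Rea u_{ij}u_{\bar i}u_{\bar j}+\tfrac12U(u),\\
\tfrac12Q(A-Y+p/2)&=\tfrac12A^2+\tfrac12Ap+\tfrac18p^2-\tfrac12Y^2,\\
\langle\rho,\theta\rangle+\tfrac12|U|^2&=\tfrac12|\rho|^2+\tfrac12|\theta|^2 .
\end{align*}
On adding these, the terms $U(u)$ and $u_{\bar i}Y_i$ cancel. What remains is the right side of the stated inequality plus
$$\tfrac12\big|u_{ij}+\tfrac12u_iu_j\big|^2+\big|\Gamma_{ij}+\tfrac12(u_ie_j+u_je_i)\big|_\theta^2+\tfrac12|\theta|^2\geq0 .\qedhere$$
\end{proof}

The second lemma uses an auxiliary Monge-Amp\`ere equation, as in \cite{CC,GPS}.

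\begin{lem}\label{barrier}
Let $n=2$ and $T\geq1$, and let $\vp\in\cP$ satisfy $\sup\vp=0$ and $F\leq2T$. Then $\vp\geq-CT$. If $E$ is compact and $\max(m_\vp(E),T^{-4})\leq\delta\leq1/16$, there is a smooth function $h$ on $M$ with
$$1\leq h\leq2,\qquad\Delta h\leq-C^{-1}T^{-1}\delta^{-1/2}\quad\text{on }E .$$
The constant $C$ depends only on $(M,\oo)$.
\end{lem}

\begin{proof}
Choose $a>0$ such that $\int e^{-2a\vp}dm_0\leq C$ for all sup-normalized potentials. Solve $\oo_\phi^2=b\,e^{-a\vp}\oo^2$, where $b\in[C^{-1},1]$ is a normalizing constant. By Ko{\l}odziej's theorem \cite{Ko}, the oscillation of $\phi$ is at most $C$. At a minimum of $\vp-\phi$ we have $e^{2T}\geq b\,e^{-a\vp}$. So $\vp\geq-CT$ at that point, and hence everywhere.

Next choose a smooth $G>0$ with $\int G\,dm_\vp=1$, $G\leq1/\delta$, and $G\geq1/(4\delta)$ on $E$. Solve $\oo_\psi^2=G\,\oo_\vp^2$ with $\sup\psi=0$. Since $\oo_\psi^2\leq T^4e^{2T}\oo^2$, the first part gives $\psi\geq-CT$. On $E$,
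$$\Delta(\vp-\psi)=2-\tr\oo_\psi\leq2-2G^{1/2}\leq-\tfrac12\delta^{-1/2}.$$
Take $h=\frac32+(\vp-\psi)/(2CT)$.
\end{proof}

\end{document}
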